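\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\proofof#1{\noindent{\bf Proof of #1:}\hskip10pt}
\def\QED{\hfill $\Box$\medskip}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\F{\mathcal{F}}
\def\X{{\mathbf X}}
\def\e{{\rm e}}
\def\d{{\rm d}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Uniform convergence and exceptional times\\
in the fragmentation of an infinite recursive tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  When the edges of an infinite random recursive tree are removed at
  independent exponential times, a cluster observed at a fixed time $t$ has
  about $n^{\e^{-t}}$ vertices among the first $n$. Baur and Bertoin proved
  that the limiting weight of the root cluster is the exponential of an
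  Ornstein-Uhlenbeck type process. They asked whether this weight exists at
  all times simultaneously and is c\`adl\`ag. We answer both questions
  positively, for all clusters, and find the exact almost sure rate of
  uniform convergence. The error is described by a second, Gaussian,
  Ornstein-Uhlenbeck process, running at speed $\ln n$. It violates the law
  of the iterated logarithm at exceptional times: the constant $1$ is
  replaced by $x\in[1,\sqrt2]$ on a set of times of Hausdorff dimension
  $2-x^2$, and no other value occurs.
\end{abstract}

\section{Introduction}
This work is concerned with the sizes of the clusters produced by the
destruction of a random recursive tree, when one follows a single
realization through all times.

Let $\T$ be the tree on $\N=\{1,2,\ldots\}$ in which the vertices $j\geq2$
choose their parents independently and uniformly in $\{1,\ldots,j-1\}$. The
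edge between $j$ and its parent disappears at time $\epsilon_j$, the
$\epsilon_j$ being standard exponential variables, independent of each other
and of $\T$. The clusters at time $t$ form a partition $\Pi(t)$ of $\N$, whose
blocks $\Pi_1(t),\Pi_2(t),\ldots$ are listed by increasing least elements.
Write $N^n_1(t)$ for the number of vertices $j\leq n$ in the root cluster
$\Pi_1(t)$. By a construction of Goldschmidt and Martin~\cite{GM}, this is
also the number of blocks at time $t$ in a Bolthausen-Sznitman coalescent
restricted to $n$ individuals.

Baur and Bertoin~\cite[Theorem 2]{BB} proved that for each fixed $t$, the
weight
\begin{equation}\label{weight}
X_1(t)=\lim_{n\to\infty}n^{-\e^{-t}}N^n_1(t)
\end{equation}
exists almost surely, and that $\ln X_1$ is a process of Ornstein-Uhlenbeck
type. The null set in~\eqref{weight} depends on $t$. In the remark that
follows their proof, they ask whether the limit exists for all $t$ at once,
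and whether it is c\`adl\`ag. The argument available for homogeneous
fragmentations does not apply, because $X_1$ is not monotone.

Two kinds of results complement this theorem. The first kind concerns the
whole time axis, but only in distribution. M\"ohle~\cite{Mo} showed
that~\eqref{weight} holds weakly in the Skorokhod space, and Kukla and
M\"ohle~\cite{KM} gave a shorter proof. Shi~\cite{Shi} identified the ranked
weights of all the blocks as a growth-fragmentation, which has a c\`adl\`ag
version. The second kind is almost sure, but concerns one time only. For
fixed $t>0$, the sequence $(N_1^n(t))_{n\geq1}$ counts the blocks of an
Ewens-Pitman partition with parameters $(\e^{-t},0)$. Bercu and
Favaro~\cite{BF} proved for such counts a central limit theorem and the law
of the iterated logarithm
\begin{equation}\label{fixedLIL}
\limsup_{n\to\infty}\ \pm\,
\frac{N^n_1(t)-n^{\e^{-t}}X_1(t)}{\sqrt{2N^n_1(t)\ln\ln n}}=1
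\qquad\hbox{a.s.}
\end{equation}
We refer to Zheng~\cite{Zh} for recent work on the competition between the
clusters at a fixed time.

We shall see that~\eqref{weight} extends to all times, whereas
\eqref{fixedLIL} does not. Almost surely, the rescaled sizes of all the blocks
converge locally uniformly in $t$, and even in $\ell^q$ for an optimal range
of $q$. The left-hand side of~\eqref{fixedLIL}, on the other hand, takes
every value of $[1,\sqrt2]$ in every interval of time. We compute the
Hausdorff dimension of each of its level sets, and we obtain the exact rate
of uniform convergence: for $0<a<b<\infty$,
$$\limsup_{n\to\infty}\ \sup_{a\leq t\leq b}\
\frac{|N^n_1(t)-n^{\e^{-t}}X_1(t)|}{\sqrt{N^n_1(t)\ln\ln n}}=2
\qquad\hbox{a.s.}$$

This phenomenon is reminiscent of the fast points of Brownian motion found by
Orey and Taylor~\cite{OT}. Our dimension bounds follow the scheme of covering
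and Cantor set arguments used there and in the theory of limsup random
fractals~\cite{KPX}. For comparison, the law of the iterated logarithm has no
exceptional times for dynamical random walks~\cite{BHPS}, but has some for
the dynamical discrete web~\cite{FNRS}. We borrow the Yule embedding
from~\cite{BB}, where the argument is credited to Pitman. Combining the
branching property with the Berry-Esseen bound is a classical way to prove
laws of the iterated logarithm for branching processes; see~\cite{HL,As}. The
difficulty specific to our problem is that the clusters jump at a dense set
of times, so that the error cannot be controlled from a coarse deterministic
grid. We use instead a random partition of the time axis, read off from an
initial part of the tree.

The paper has two further sections. In Section 2, we establish the uniform
convergence of the weights. In Section 3, we study the error, first in
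distribution and then almost surely.

\section{Destruction of $\T$ and uniform convergence of the weights}
Our goal in this section is to construct the weights of all the blocks, at
all times, on a single event of probability one.

We write $p_t=\e^{-t}$ and $[n]=\{1,\ldots,n\}$. Let $C_i(t)$ consist of the
vertex $i$ and of its descendants which are still connected to it at time
$t$. With the convention $\epsilon_1=0$, the non-empty blocks of $\Pi(t)$ are
the sets $C_i(t)$ with $\epsilon_i\leq t$, in the increasing order of $i$. Put
$$N_i^n(t)=\#(C_i(t)\cap[n]),\qquad
\X^n(t)=\left(n^{-p_t}\#(\Pi_k(t)\cap[n]):k\in\N\right).$$

We shall use the following statements from~\cite[Theorem 2]{BB}. For fixed
$t$, the limit~\eqref{weight} exists a.s., and
\begin{equation}\label{mellin}
\E(X_1(t)^q)=\frac{\Gamma(q+1)}{\Gamma(p_tq+1)},\qquad q\geq0.
\end{equation}
The process $X_1$ is Markovian with semigroup
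$P_t(x,\cdot)=\P(x^{p_t}X_1(t)\in\cdot)$. Finally, $\ln X_1$ has the
finite-dimensional distributions of the c\`adl\`ag solution of
$U(t)=L(t)-\int_0^tU(v)\d v$. Here $L$ is the spectrally negative L\'evy
process with $\ln\E(\e^{qL(1)})=q\psi(q+1)$, and $\psi=\Gamma'/\Gamma$.

\begin{theorem}\label{T1}
{\rm (i)} Almost surely, for every $i\in\N$ there is a c\`adl\`ag function
$\rho_i$, locally bounded away from $0$, such that
$$\lim_{n\to\infty}\sup_{t\leq T}\left|n^{-p_t}N^n_i(t)-\rho_i(t)\right|=0
\qquad\hbox{for all }T<\infty.$$
In particular, every non-empty block $\Pi_k(t)$ has a weight
$X_k(t)\in(0,\infty)$ at every time $t$, and $X_1=\rho_1$ is c\`adl\`ag.

\noindent{\rm (ii)} Let $\X(t)=(X_k(t):k\in\N)$, empty blocks having weight
$0$. Almost surely, for all $T<\infty$ and $q>\e^T$, the map
$\X:[0,T]\to\ell^q$ is c\`adl\`ag and
$$\lim_{n\to\infty}\sup_{t\leq T}\|\X^n(t)-\X(t)\|_{\ell^q}=0.$$

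\noindent{\rm (iii)} For a deterministic sequence $t_n\geq0$, one has
$$\sup_{t\leq t_n}\left|\frac{N_1^n(t)}{n^{p_t}X_1(t)}-1\right|
\longrightarrow0\qquad\hbox{in probability}$$
if and only if $\ln\ln n-t_n\to\infty$.
\end{theorem}

Let us comment briefly on this statement. Part (i) answers the two questions
of~\cite{BB}. It shows that $\ln X_1(t)+\int_0^t\ln X_1(v)\d v$, built from
the weights themselves, is a c\`adl\`ag L\'evy process. Since uniform
convergence carries over to left limits, it also identifies the jumps. The
process $X_1$ jumps exactly at the times $\epsilon_j$ at which a vertex $j$
is cut off from the root cluster by the removal of its own edge, and then
$X_1(\epsilon_j-)=X_1(\epsilon_j)+\rho_j(\epsilon_j)$. It is observed after
Corollary 2 in~\cite{BB} that the limits $n\to\infty$ and $t\to\infty$ do not
commute; part (iii) tells exactly how far $t$ may grow with $n$.

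To prepare the proof, we give vertex $n$ a birth date $\tau_n$. Here
$\tau_1=0$, and the differences $\tau_{n+1}-\tau_n$ are independent
exponential variables of rate $n$, independent of $\T$ and of the
$\epsilon_j$. Then $\T$ is the genealogy of a population in which every
individual gives birth at unit rate. We reserve the word \emph{time} for the
destruction parameter $t$, and call \emph{date} the growth parameter $s$. Let
$\F_s$ be generated by the birth dates, parents and clocks $\epsilon_j$ of
the individuals born by date $s$, and set
$$Z_t(s)=\#\{j\in\Pi_1(t):\tau_j\leq s\},\qquad M_t(s)=\e^{-p_ts}Z_t(s).$$
The map $t\mapsto Z_t(s)$ is a non-increasing, right-continuous step
function. For fixed $t$, the process $Z_t(\cdot)$ is a Yule process of rate
$p_t$. Hence $M_t(\cdot)$ is a martingale with mean $1$ and variance
$1-\e^{-p_ts}$, which converges a.s.\ and in every $L^q$ to a standard
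exponential variable $W(t)$. We also write $M_t(\infty)=W(t)$. From
$N_1^n(t)=Z_t(\tau_n)$ and $n=Z_0(\tau_n)$ we get, for fixed $t$,
\begin{equation}\label{WX}
W(t)=W(0)^{p_t}X_1(t)\qquad\hbox{a.s.}
\end{equation}
Moreover $W(0)$ is independent of $X_1$, being a function of the $\tau_n$.

Below, $\|\cdot\|_q$ is the norm of $L^q(\P)$, and $C$ denotes deterministic
constants which may change from line to line.

\begin{lemma}\label{L1}
The process $W$ is stationary and has a modification such that $\ln W$ is
c\`adl\`ag. This modification has the following properties.

\noindent{\rm (i)} With $g(x)=x(\psi(2)-\ln x)$, the process
$W(t)-\int_0^tg(W(v))\d v$ is a martingale. The variable $g(W(0))$ is
centered and has moments of all orders.

\noindent{\rm (ii)} $\|W(u+\delta)-W(u)\|_2^2\leq2\delta$ for all
$u,\delta\geq0$.

\noindent{\rm (iii)} $\P(\inf_{t\leq1}W(t)<x)\leq Cx^{1/6}$ for $0<x\leq1$.
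\end{lemma}

\proof By~\eqref{WX}, $W$ is Markovian with semigroup $(P_t)$. It is
stationary, as all its marginals are the same. Further, $\ln W$ has the
finite-dimensional distributions of a c\`adl\`ag process, so its right limits
along the rationals provide the modification.

Let $f(x)=x$ and $p=p_v$. From~\eqref{mellin} and its derivative at $q=1$,
$$P_vf(x)=\frac{x^p}{\Gamma(1+p)},\qquad
P_vg(x)=\frac{p\,x^p\,(\psi(1+p)-\ln x)}{\Gamma(1+p)}
=\frac{\partial}{\partial v}P_vf(x).$$
Together with stationarity, this gives (i). It also gives
$\E(W(u)W(u+v))=\Gamma(2+p)/\Gamma(1+p)=1+p$, whence (ii).

For (iii), consider the martingale closed by $W(1)^{-1/2}$, a variable with
mean $\sqrt\pi$. At time $t\leq1$ it equals
$W(t)^{-p_{1-t}/2}\,\E(X_1(1-t)^{-1/2})$. By Jensen's inequality, the last
expectation is at least $\Gamma(1+p_{1-t})^{1/2}\geq1/2$. The martingale thus
exceeds $x^{-1/6}/2$ whenever $W(t)<x$, and the maximal inequality applies.
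\QED

From now on, $W$ denotes this modification, which is a functional of the
field $Z=(Z_t(s):t,s\geq0)$. Let $Z^{(1)},Z^{(2)},\ldots$ be independent
copies of $Z$, with associated $M^{(k)}$ and $W^{(k)}$, and define
$$S_l(t,r)=\sum_{k=1}^l\left(1-M^{(k)}_t(r)\right),\qquad
l\geq0,\ t\geq0,\ r\in[0,\infty].$$

These sums arise as follows. Fix a date $s$, and rank the individuals born by
then in the decreasing order of the times at which they are disconnected from
the root, breaking ties by labels. This ranking is $\F_s$-measurable, and for
\emph{every} $t$ the members of $\Pi_1(t)$ occupy the first $Z_t(s)$ ranks.
The individual of rank $k$, its children born after $s$, and their
descendants define a copy $Z^{(k)}$ of $Z$. We complete the sequence with
extra independent copies. By the branching property, the $Z^{(k)}$ are
i.i.d.\ and independent of $\F_s$, and
$Z_t(s+r)=\sum_{k\leq Z_t(s)}Z_t^{(k)}(r)$. In other words, almost surely,
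\begin{equation}\label{branch}
Z_t(s)-\e^{p_ts}M_t(s+r)=S_{Z_t(s)}(t,r)
\qquad\hbox{for all }t\geq0,\ r\in[0,\infty].
\end{equation}
For $r=\infty$, this follows first for rational $t$, and then for all $t$ by
right-continuity. The same holds with $s$ replaced by the stopping date
$\tau_n$.

\begin{lemma}\label{L2}
For every $q\geq4$ there is $C$ such that for all $K\geq1$, $u\geq0$ and
$0<\delta\leq1$,
\begin{align}
\Big\|\max_{l\leq K}\ \sup_{u\leq t\leq u+\delta}\ \sup_{r\leq\infty}
|S_l(t,r)-S_l(u,r)|\Big\|_q&\leq C\big(\sqrt{K\delta}+K^{1/4}\big),
\label{max1}\\
\Big\|\max_{l\leq K}\ \sup_{r\leq\delta}|S_l(u,r)|\Big\|_q
&\leq C\big(\sqrt{K\delta}+K^{1/4}\big).\label{max2}
\end{align}
Moreover, for every $T<\infty$ and with a constant that also depends on $T$,
\begin{equation}\label{max3}
\Big\|\max_{l\leq K}\ \sup_{t\leq T}\ \sup_{r\leq\infty}|S_l(t,r)|\Big\|_q
\leq C\sqrt K.
\end{equation}
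\end{lemma}

\proof Rosenthal's inequality~\cite{Ro} states that i.i.d.\ centered
variables satisfy
$\|\xi_1+\cdots+\xi_K\|_q\leq C(\sqrt K\|\xi_1\|_2+K^{1/q}\|\xi_1\|_q)$.

Restrict first $t$ to a finite subset of $[u,u+\delta]$. Then
$\max_{l,t}|S_l(t,r)-S_l(u,r)|$ is a submartingale in $r\in[0,\infty]$, and
$\max_t|S_l(t,\infty)-S_l(u,\infty)|$ is a submartingale in $l$. We apply
Doob's inequality twice, and let the finite set increase to a dense one
containing $u+\delta$. By right-continuity in $t$, this reduces~\eqref{max1}
to a bound on $\sup_t|S_K(t,\infty)-S_K(u,\infty)|$.

Now decompose each $W^{(k)}$ as in Lemma~\ref{L1}(i). The drift terms
contribute at most
$$\int_u^{u+\delta}\Big\|\sum_{k\leq K}g(W^{(k)}(v))\Big\|_q\d v
\leq C\delta\sqrt K.$$
By Doob's inequality, the martingale terms are controlled by their total
increment over $[u,u+\delta]$. This is a sum of $K$ i.i.d.\ centered
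variables, with $L^q$-norm at most $C$ and, by Lemma~\ref{L1}(ii), $L^2$-norm
at most $C\sqrt\delta$. Rosenthal's inequality yields~\eqref{max1}.

In the same way, the left-hand side of~\eqref{max2} is at most
$C\|S_K(u,\delta)\|_q$, and $M_u(\delta)$ has variance at most $\delta$ and
$L^q$-norm at most $\|W(0)\|_q$. This proves~\eqref{max2}. With $\infty$ in
place of $\delta$, the same argument gives the bound $C\sqrt K$. Combining it
with~\eqref{max1} for $\delta=1$ and integer $u\leq T$, we get~\eqref{max3}.
\QED

\begin{proposition}\label{P1}
Fix $T<\infty$ and let
$V(s)=\sup_{t\leq T}\sup_{s'\geq s}|M_t(s')-W(t)|$. Then
$\E(V(s))\leq C\e^{-p_Ts/3}$, and $V(s)=O(\e^{-p_Ts/4})$ almost surely.
\end{proposition}

\proof By~\eqref{max3} with $K=1$, the variable
$M^*=\sup_{t\leq T,\,s\leq\infty}M_t(s)$ has moments of all orders. Summing
\eqref{max3} over dyadic ranges of $l$, we see that
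$$\Xi=\sup_{l\geq1}\ l^{-2/3}\sup_{t\leq T,\,r\leq\infty}|S_l(t,r)|$$
belongs to $L^4$. Now~\eqref{branch} gives, for $t\leq T$ and $r\leq\infty$,
$$|M_t(s)-M_t(s+r)|\leq\e^{-p_ts}\,\Xi\,Z_t(s)^{2/3}
\leq\Xi\,(M^*)^{2/3}\,\e^{-p_Ts/3}.$$
The first claim follows from the Cauchy-Schwarz inequality. Since $V$ is
non-increasing, the second follows from the Borel-Cantelli lemma along
integer dates. \QED

As $\ln W$ is bounded on $[0,T]$ and $M_t(s)\geq\e^{-s}$, we deduce that
\begin{equation}\label{Theta}
\Theta=\sup_{t\leq T,\,s\leq\infty}\max\left(M_t(s),1/M_t(s)\right)<\infty
\qquad\hbox{a.s.}
\end{equation}

\proofof{Theorem~\ref{T1}} (i) The individual $i$ and its descendants,
observed from the date $\tau_i$ on, define a copy $Z^{[i]}$ of $Z$. For
$n\geq i$,
\begin{equation}\label{sub}
n^{-p_t}N_i^n(t)=\left(\e^{\tau_i}M_0(\tau_n)\right)^{-p_t}
M_t^{[i]}(\tau_n-\tau_i).
\end{equation}
By Proposition~\ref{P1}, this converges locally uniformly to
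\begin{equation}\label{rho}
\rho_i(t)=\left(\e^{\tau_i}W(0)\right)^{-p_t}W^{[i]}(t),
\end{equation}
which has the stated regularity by Lemma~\ref{L1}.

(ii) It is enough to consider rational $T$ and $q$. We have
$\e^{\tau_i}M_0(\tau_n)=iM_0(\tau_n)/M_0(\tau_i)\geq i\,\Theta^{-2}$. Hence,
for all $n$ and all $t\leq T$,
$$n^{-p_t}N_i^n(t)\leq\Theta^2\,i^{-p_T}M^{[i]*},$$
where $M^{[i]*}$ is distributed as $M^*$. Since $qp_T>1$, the series
$\sum_ii^{-qp_T}(M^{[i]*})^q$ has a finite mean. By (i) and dominated
convergence, almost surely,
$$\sup_{t\leq T}\|\X^n(t)-\X(t)\|_{\ell^q}^q\leq
\sum_{i\geq1}\sup_{t\leq T}\left|n^{-p_t}N_i^n(t)-\rho_i(t)\right|^q
\longrightarrow0.$$
Each $\X^n$ is c\`adl\`ag in $\ell^q$, and so is the uniform limit $\X$.

(iii) Suppose that $\sigma_n=\frac12\e^{-t_n}\ln n\to\infty$. For an integer
$m\geq0$, set
$$U_m(\sigma)=\sup_{m\leq t\leq m+1}\ \sup_{s\geq\e^m\sigma}
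|M_t(s)/W(t)-1|.$$
The root cluster at time $m$ grows as a Yule population of rate $\e^{-m}$,
and its edges carry independent standard exponential residual clocks. So the
field $(Z_{m+t}(\e^ms):t,s\geq0)$ has the law of $Z$, and the law of
$U_m(\sigma)$ does not depend on $m$. Fix $\eta>0$. By Proposition~\ref{P1}
with $T=1$ and Lemma~\ref{L1}(iii) with $x=\e^{-p_1\sigma/6}$,
$$\P(U_0(\sigma)>\eta)\leq\P(V(\sigma)>\eta x)
+\P\Big(\inf_{t\leq1}W(t)<x\Big)\leq C\e^{-p_1\sigma/36}.$$
Summing over $m=\lfloor t_n\rfloor-k$, we obtain
$$\P\Big(\sup_{t\leq t_n}|M_t(\tau_n)/W(t)-1|>\eta\Big)
\leq\P\left(\tau_n<\tfrac12\ln n\right)
+C\sum_{k\geq0}\exp\left(-p_1\e^k\sigma_n/36\right),$$
which tends to $0$. By~\eqref{sub} and~\eqref{rho}, the ratio in the
statement is $M_t(\tau_n)/W(t)$ multiplied by $(W(0)/M_0(\tau_n))^{p_t}$, and
this factor tends to $1$ uniformly in $t\geq0$.

Conversely, suppose that $t_n\geq t_n'=\ln\ln n-A$ along a subsequence. At
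time $t_n'$, the normalization $n^{p_t}$ equals the constant $\exp(\e^A)$,
and $X_1(t'_n)$ converges in law to a standard exponential variable
by~\eqref{mellin}. As $N_1^n\geq1$, the ratio at time $t_n'$ exceeds $2$ with
a probability bounded away from $0$. \QED

\noindent{\bf Remark.} The condition $q>\e^T$ in (ii) cannot be relaxed. Fix
$T>0$, write $p=p_T$, and let $i_k=\min\Pi_k(T)$, so that $i_k\sim k/(1-p)$.
Observed from the births of their roots, the clusters at time $T$ grow as
independent Yule processes, so the $W^{[i_k]}(T)$ are i.i.d. Formula
\eqref{rho} gives $X_k(T)^{1/p}\sim(1-p)W^{[i_k]}(T)^{1/p}/k$, and therefore
$\sum_kX_k(T)^{\e^T}=\infty$ a.s.

\section{The process of the fluctuations}
We now investigate the error in Theorem~\ref{T1}(i), normalized as
$$D_i^n(t)=\frac{N_i^n(t)-n^{p_t}\rho_i(t)}{\sqrt{N_i^n(t)}},\qquad n\geq i.$$
Its counterpart in the population model is
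\begin{equation}\label{G}
G(s,t)=\frac{Z_t(s)-\e^{p_ts}W(t)}{\sqrt{Z_t(s)}}
=\frac{S_{Z_t(s)}(t,\infty)}{\sqrt{Z_t(s)}},
\end{equation}
where the second expression comes from~\eqref{branch}.

The two are compared as follows. For $\tau_n\leq s<\tau_{n+1}$, we have
$W(0)\e^s/n=1-n^{-1/2}G(s,0)$, and this tends to $1$. By~\eqref{rho},
$$n^{p_t}\rho_i(t)=\e^{p_t(s-\tau_i)}W^{[i]}(t)
\left(1-n^{-1/2}G(s,0)\right)^{-p_t}.$$
Let $G^{[i]}$ be the field~\eqref{G} built from $Z^{[i]}$.
Using~\eqref{Theta} for $Z$ and $Z^{[i]}$, we conclude that almost surely,
uniformly in $t\leq T$ and $\tau_n\leq s<\tau_{n+1}$,
\begin{equation}\label{transfer}
D_i^n(t)=G^{[i]}(s-\tau_i,t)+O\left(n^{(p_t-1)/2}|G(s,0)|\right).
\end{equation}

\subsection{The fluctuations of the first block as a Gaussian O.U. process}
Our first result shows that the error renews itself on the time scale
$1/\ln n$. Its one-dimensional marginal at $v=0$ is the central limit theorem
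of~\cite{BF}. For the stable fluctuations of $N_1^n$ itself at times of order
$1/\ln n$, see Schweinsberg~\cite{Sch}.

\begin{theorem}\label{T2}
Fix $t>0$ and $A>0$. As $n\to\infty$, there is the weak convergence in the
Skorokhod sense
$$\Big(X_1,\ \big(D_1^n(t+v/\ln n):|v|\leq A\big)\Big)\Longrightarrow
\Big(X_1,\ \big(\mathcal U(v):|v|\leq A\big)\Big),$$
where $\mathcal U$ is independent of $X_1$ and is the stationary centered
Gaussian process with covariance $\exp(-\e^{-t}|v-v'|/2)$.
\end{theorem}

\proof We use~\eqref{G} at the date $\tau_n$. The variable $G(\tau_n,0)$ is
centered with variance $1$. By~\eqref{transfer}, we may therefore replace
$D_1^n$ by $G(\tau_n,\cdot)$.

Put $K=N_1^n(t)$ and $l(v)=N_1^n(t+v/\ln n)$. Almost surely, $X_1$ is
continuous at $t$. So Theorem~\ref{T1}(i) shows that $K\to\infty$ and
$l(v)/K\to\e^{-p_tv}$, uniformly for $|v|\leq A$. We now condition on
$\F_{\tau_n}$, which fixes $K$ and $l(\cdot)$. The bound~\eqref{max1}, with
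$\delta=2A/\ln n$ and $l(-A)$ summands, shows that
$$K^{-1/2}\sup_{|v|\leq A}
\left|S_{l(v)}(t+v/\ln n,\infty)-S_{l(v)}(t,\infty)\right|$$
tends to $0$ in conditional probability. The random walk
$l\mapsto S_l(t,\infty)$ has centered steps of variance $1$. By Donsker's
theorem, the conditional law of $(G(\tau_n,t+v/\ln n))_{|v|\leq A}$ converges
a.s.\ to the law of $(\e^{p_tv/2}B(\e^{-p_tv}))_{|v|\leq A}$, with $B$ a
Brownian motion. This is the law of $\mathcal U$. The joint convergence
follows, because $X_1$ is the a.s.\ locally uniform limit of
$\F_{\tau_n}$-measurable processes. \QED

\subsection{Exceptional times for the law of the iterated logarithm}
Theorem~\ref{T2} suggests that an interval of time offers about $\ln n$
independent chances for $D_1^n$ to be large. This is enough to change the
constant in~\eqref{fixedLIL}. Define
$$\Lambda_i^\pm(t)=\limsup_{n\to\infty}\frac{\pm D_i^n(t)}{\sqrt{2\ln\ln n}}.$$

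\begin{theorem}\label{T3}
Almost surely, the following holds for every $i\in\N$ and for both signs.

\noindent{\rm (i)} For all $0<a<b<\infty$,
$$\limsup_{n\to\infty}\ \sup_{a\leq t\leq b}\
\frac{|D_i^n(t)|}{\sqrt{\ln\ln n}}=2.$$
Moreover $\sup_{t\leq b}|D_i^n(t)|=O(\sqrt{\ln\ln n})$.

\noindent{\rm (ii)} One has $1\leq\Lambda_i^\pm(t)\leq\sqrt2$ for every
$t>0$, and $\Lambda_i^\pm(t)=1$ for Lebesgue almost every $t$.

\noindent{\rm (iii)} For every $x\in[1,\sqrt2]$ and every non-empty open
interval $O\subset(0,\infty)$, the set $\{t\in O:\Lambda_i^\pm(t)=x\}$ is
non-empty and has Hausdorff dimension $2-x^2$.
\end{theorem}

We stress that the lower bound in (ii) has no exception: there are fast
times, but no slow ones.

In the rest of this section, we fix $T\geq1$ and put $c=p_T/2$. The variable
$R$ runs through the powers of $2$, and \emph{eventually} means almost surely
for all large enough $R$. By the Borel-Cantelli lemma, events whose
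probabilities are bounded by a negative power of $R$ eventually fail. For a
parameter $\theta\in(0,1)$, we set
$$\delta=R^{-\theta},\qquad h=R^{\theta},\qquad
\mathcal S=[R,2R]\cap(R+\delta\mathbb Z).$$
Note from~\eqref{Theta} that eventually $Z_t(s)\geq\e^{cR}$ for all $t\leq T$
and $s\geq R$.

We call \emph{cells} the maximal subintervals of $[0,T)$ on which the two
monotone functions
$$t\mapsto\lfloor tR/\delta\rfloor\qquad\hbox{and}\qquad
t\mapsto\lfloor\delta^{-1}\ln Z_t(R)\rfloor$$
are both constant. The cells form a finite, $\F_R$-measurable partition of
$[0,T)$. Each contains its left endpoint and has length at most $\delta/R$.
The next lemma says that there are not too many cells, and that $G$ is nearly
constant on each of them.

\begin{lemma}\label{L3}
{\rm (i)} Eventually, every subinterval of $[0,T)$ of length $y\geq h/R$
meets at most $3yR/\delta$ cells. In particular, there are at most
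$3TR^{1+\theta}$ cells.

\noindent{\rm (ii)} There is a random sequence $\eta_R$, tending to $0$ a.s.,
such that eventually, for every $s\in\mathcal S$ and every cell $I$ with left
endpoint $u$,
$$\sup_{t\in I}\ \sup_{0\leq r\leq\delta}|G(s+r,t)-G(s,u)|
\leq\eta_R\left(1+|G(s,u)|\right).$$
\end{lemma}

\proof (i) We have $\ln Z_t(R)=p_tR+\ln M_t(R)$. On an interval of length
$y$, the two functions above therefore take at most $yR/\delta+2$ and
$(yR+2\ln\Theta)/\delta+2$ values. The number of cells which meet the
interval is at most the sum of these numbers, and $yR\geq h\to\infty$.

(ii) Let $K=Z_u(s)$ and $K'=\min_{t\in I}Z_t(s)$; both are $\F_s$-measurable.
In the identity
$$\ln Z_t(s)=\ln Z_t(R)+p_t(s-R)+\ln\left(M_t(s)/M_t(R)\right),$$
each of the first two terms on the right varies by at most $\delta$ on $I$.
The third is uniformly $o(\delta)$, by Proposition~\ref{P1}. Eventually, all
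the pairs $(s,I)$ thus satisfy
\begin{equation}\label{regular}
K'\geq(1-3\delta)K\qquad\hbox{and}\qquad K\geq\e^{cR}.
\end{equation}
With the sums attached to the date $s$, consider
$$\Delta=K^{-1/2}\max_{K'\leq l\leq K}\ \sup_{u\leq t\leq u+\delta}\
\sup_{r\leq\delta}\left|S_l(t,\infty)-S_l(t,r)-S_K(u,\infty)\right|.$$
The quantity inside the absolute value equals
$$[S_l(t,\infty)-S_l(u,\infty)]-[S_l(t,r)-S_l(u,r)]-S_l(u,r)
-[S_K(u,\infty)-S_l(u,\infty)].$$
Condition on $\F_s$ and suppose that~\eqref{regular} holds. We bound the
first two terms by~\eqref{max1}, and the third by~\eqref{max2}. The last is a
partial sum of at most $3\delta K$ i.i.d.\ centered variables, to which we
apply the inequalities of Doob and Rosenthal. The conditional $L^q$-norm of
$\Delta$ is then at most $C(\sqrt\delta+K^{-1/4})\leq C\sqrt\delta$. Taking
$q=20/\theta$, we get
$$\P\left(\Delta>\delta^{1/4}\mid\F_s\right)\leq CR^{-5}
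\qquad\hbox{on the event \eqref{regular}}.$$
We sum this over $s\in\mathcal S$ and over the first $3TR^{1+\theta}$ cells,
that is over $O(R^4)$ pairs. In view of (i), eventually
$\Delta\leq\delta^{1/4}$ for all pairs.

Finally, let $t\in I$, $r\leq\delta$ and $l=Z_t(s)\in[K',K]$.
By~\eqref{branch},
$$G(s+r,t)=\e^{p_tr}\sqrt{\frac{K}{Z_t(s+r)}}\;
\frac{S_l(t,\infty)-S_l(t,r)}{\sqrt K}.$$
The last fraction differs from $G(s,u)$ by at most $\Delta$. The factor in
front of it tends to $1$ uniformly, by~\eqref{regular} and
Proposition~\ref{P1}. \QED

Comparing two points of a cell with its left endpoint, we deduce that
eventually, for all $s\in[R,2R]$ and all $t,t'$ in a common cell,
\begin{equation}\label{samecell}
|G(s,t)-G(s,t')|\leq4\eta_R\left(1+|G(s,t')|\right).
\end{equation}

It remains to estimate $G$ at single points. For $r\in[1,\infty]$ and
$u\leq T$, the variable $1-M_u(r)$ has variance $1-\e^{-p_ur}\geq1-\e^{-p_T}$
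and a bounded third absolute moment. Writing $\overline\Phi$ for the standard
normal tail, the Berry-Esseen theorem gives
\begin{equation}\label{BE}
\sup_{y\in\R}\left|\P\left(\pm S_K(u,r)>y\sqrt{K(1-\e^{-p_ur})}\right)
-\overline\Phi(y)\right|\leq CK^{-1/2}.
\end{equation}
We only use this with $K$ exponentially large in $R$, so the error will be
negligible. We start with the upper bounds.

\begin{proposition}\label{P2}
{\rm (i)} Almost surely,
$\limsup_{s\to\infty}\sup_{t<T}|G(s,t)|/\sqrt{2\ln s}\leq\sqrt2$.

\noindent{\rm (ii)} Let $1<\lambda<2$. Almost surely, the set of $t<T$ such
that $\limsup_{s\to\infty}|G(s,t)|/\sqrt{2\ln s}>\sqrt\lambda$ has Hausdorff
dimension at most $2-\lambda$.
\end{proposition}

\proof Let $\lambda>1$. For $s\in\mathcal S$ and a cell $I$ with left
endpoint $u$, say that $(s,I)$ is \emph{high} if
$|G(s,u)|>\sqrt{2\lambda\ln R}$. By~\eqref{G} and~\eqref{BE}, on the event
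$\{Z_u(s)\geq\e^{cR}\}$ this has conditional probability at most
$CR^{-\lambda}$ given $\F_s$. Count only the high pairs for which this event
holds and $I$ is among the first $3TR^{1+\theta}$ cells; eventually, this is
no restriction. The count has mean at most $CR^{2+2\theta-\lambda}$. By
Markov's inequality, there are eventually at most $R^{2+3\theta-\lambda}$
high pairs.

If $\lambda>2+3\theta$, there are eventually none. Then (i) follows from
Lemma~\ref{L3}(ii), on letting $\theta\downarrow0$ and $\lambda\downarrow2$.

If $\lambda<2$, Lemma~\ref{L3}(ii) shows that every point of the set in (ii)
lies in the cell of a high pair for infinitely many $R$. Cells have length at
most $1/R$, and $\sum_RR^{2+3\theta-\lambda}R^{-\alpha}<\infty$ whenever
$\alpha>2+3\theta-\lambda$. The dimension is thus at most
$2+3\theta-\lambda$, and $\theta$ is arbitrary. \QED

For the lower bounds, we extract from $G$ an array of conditionally
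independent variables. Let $E_R=\{\Theta\leq\e^{ch/2}\}$, an event which
eventually holds.

\begin{lemma}\label{L4}
Fix $\lambda>0$. The following holds for all $R$ larger than a deterministic
threshold. If $J\geq1$ and $u_1<\cdots<u_J$ are $\F_R$-measurable times in
$[0,T]$ with $u_{j+1}-u_j\geq h/R$, then
$$\P\Big(E_R\cap\Big\{\max_{j\leq J}\sup_{R\leq s\leq2R}G(s,u_j)
<\sqrt{2\lambda\ln R}\Big\}\Big)
\leq\exp\left(-JR^{1-\lambda-2\theta}\right)+CR^2\e^{-ch}.$$
The same bound holds for $-G$.
\end{lemma}

\proof Consider the dates $s_m=R+mh$, for the integers
$0\leq m<R^{1-\theta}$. Put $K_{m,j}=Z_{u_j}(s_m)$ and $K_{m,J+1}=0$, and
introduce the event
$$A_m=\left\{K_{m,j}\geq\e^{cR}\hbox{ and }K_{m,j+1}\leq\e^{-ch}K_{m,j}
\hbox{ for all }j\leq J\right\}\in\F_{s_m}.$$
Since $(p_{u_j}-p_{u_{j+1}})s_m\geq2ch$, we have $E_R\subset A_m$. With the
sums attached to the date $s_m$, define on $A_m$
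$$\xi_{m,j}=\frac{S_{K_{m,j}}(u_j,h)-S_{K_{m,j+1}}(u_j,h)}
{\sqrt{K_{m,j}-K_{m,j+1}}}.$$
These variables are measurable with respect to $\F_{s_m+h}$. Given
$\F_{s_m}$, they are independent as $j$ varies, because they involve disjoint
ranges of ranks.

Let $y_R=\sqrt{2\lambda\ln R}+2$. On $A_m$, each $\xi_{m,j}$ has at least
$\e^{cR}/2$ summands, whose common variance lies in $[1-\e^{-2ch},1]$.
By~\eqref{BE}, uniformly,
$$\P(\xi_{m,j}>y_R\mid\F_{s_m})=R^{-\lambda+o(1)}\geq R^{-\lambda-\theta}.$$
Conditioning successively on the $\F_{s_m}$, we find that the probability
that all the $A_m$ occur and no $\xi_{m,j}$ exceeds $y_R$ is at most
$$\left(1-R^{-\lambda-\theta}\right)^{JR^{1-\theta}}
\leq\exp\left(-JR^{1-\lambda-2\theta}\right).$$

On the other hand,
$G(s_m,u_j)=\sqrt{1-K_{m,j+1}/K_{m,j}}\;\xi_{m,j}+\zeta_{m,j}$, where
$$\zeta_{m,j}=K_{m,j}^{-1/2}\Big(S_{K_{m,j+1}}(u_j,h)
+\big[S_{K_{m,j}}(u_j,\infty)-S_{K_{m,j}}(u_j,h)\big]\Big).$$
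Given $\F_{s_m}$, the two terms in this sum are centered and orthogonal, by
the martingale property. As $W(u)-M_u(h)$ has variance $\e^{-p_uh}$, we get
$\E(\zeta_{m,j}^2\mid\F_{s_m})\leq2\e^{-ch}$ on $A_m$. There are at most
$CR^2$ pairs $(m,j)$. So the probability that $E_R$ occurs and some
$|\zeta_{m,j}|$ exceeds $1$ is at most $CR^2\e^{-ch}$.

If $A_m$ occurs, $\xi_{m,j}>y_R$ and $|\zeta_{m,j}|\leq1$, then
$G(s_m,u_j)\geq\sqrt{2\lambda\ln R}$ for large $R$. This proves the bound,
and the argument for $-G$ is identical. \QED

\begin{proposition}\label{P3}
The following statements hold for $G$, and also for $-G$.

\noindent{\rm (i)} Almost surely,
$\limsup_{s\to\infty}G(s,t)/\sqrt{2\ln s}\geq1$ for every $t<T$.

\noindent{\rm (ii)} Let $0<\beta<1$, $0<\lambda<2-\beta$ and $\gamma>0$.
Eventually, every closed subinterval of $[0,T)$ of length $R^{-\beta}$
contains a closed interval $I$ of length $R^{-1-\gamma}$ such that
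$$\inf_{t\in I}G(s,t)\geq\sqrt{2\lambda\ln R}\qquad\hbox{for some }
s\in[R,2R].$$
\end{proposition}

\proof (i) Take $\lambda<1$ and $\theta<(1-\lambda)/2$. For each
$k\leq3TR^{1+\theta}$, apply Lemma~\ref{L4} with $J=1$ and $u_1$ the left
endpoint of the $k$-th cell (or $0$ if there is no such cell). The sum of the
resulting bounds decays faster than any power of $R$. Eventually, the left
endpoint $u$ of every cell therefore satisfies
$\sup_{R\leq s\leq2R}G(s,u)\geq\sqrt{2\lambda\ln R}$. We conclude
by~\eqref{samecell}, letting $\lambda\uparrow1$.

(ii) Choose $\lambda'>\lambda$ and $\theta<\gamma$ such that $\beta+\theta<1$
and $\lambda'+\beta+3\theta<2$. Cut $[0,T)$ into consecutive windows of
length $R^{-\beta}/2$, discarding the remainder. Every interval as in the
statement contains a window. In each window, place
$J=\lfloor R^{1-\beta-\theta}/4\rfloor$ half-open slots of length $h/R$,
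separated by gaps of the same length.

Among the intersections of the $j$-th slot with the cells, let $I_j$ be the
longest (the leftmost in case of a tie), and let $u_j$ be its left endpoint.
By Lemma~\ref{L3}(i), eventually all the $I_j$, in all windows, have length
at least
$$\frac{h/R}{3h/\delta}=\frac13R^{-1-\theta}>R^{-1-\gamma}.$$
The $u_j$ are $\F_R$-measurable and at least $h/R$ apart. We apply
Lemma~\ref{L4} with $\lambda'$ to each of the at most $2TR^\beta$ windows.
Since $JR^{1-\lambda'-2\theta}$ grows like a positive power of $R$,
eventually every window has an index $j$ and a date $s\in[R,2R]$ with
$G(s,u_j)\geq\sqrt{2\lambda'\ln R}$. As $I_j$ lies in a single cell,
\eqref{samecell} gives $G(s,\cdot)\geq\sqrt{2\lambda\ln R}$ on $I_j$. \QED

\proofof{Theorem~\ref{T3}} We work on the event of probability one on which
Propositions~\ref{P2} and~\ref{P3} hold for every field $G^{[i]}$, every
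integer $T$, and all rational values of the parameters. The rest of the
argument is deterministic.

By Proposition~\ref{P2}(i), $G(s,0)=O(\sqrt{\ln s})$. Also
$\ln s\sim\ln\ln n$ for $\tau_n\leq s<\tau_{n+1}$. Hence the error term
in~\eqref{transfer} is $O(\sqrt{\ln\ln n})$ on $[0,b]$, and it tends to $0$
uniformly on $[a,b]$. Proposition~\ref{P2}(i) now yields the upper bounds in
(i) and (ii). Moreover,
$$\Lambda_i^\pm(t)=\limsup_{s\to\infty}\frac{\pm G^{[i]}(s,t)}{\sqrt{2\ln s}}
\qquad\hbox{for all }t>0.$$
All choices of $i$ and of the sign are treated alike, so we simply write $G$
and $\Lambda$.

Proposition~\ref{P3}(i) gives $\Lambda\geq1$ everywhere. By
Proposition~\ref{P2}(ii), the set $\{\Lambda\geq x\}$ has dimension at most
$2-x^2$ for $x>1$. For the same reason,
\begin{equation}\label{small}
\{\Lambda>x\}\hbox{ is a countable union of sets of dimension less than }
2-x^2
\end{equation}
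when $1\leq x<\sqrt2$. For $x=1$, this shows that $\Lambda=1$ almost
everywhere. We have thus proved (ii), the case $x=1$ of (iii), and the upper
bound on the dimension in (iii).

Now let $x\in(1,\sqrt2]$ and $\alpha=2-x^2\in[0,1)$. Choose rationals
$\beta_k\in(\alpha,1)$, $\lambda_k\in(0,2-\beta_k)$ and $\gamma_k>0$ such that
$$\beta_k\to\alpha,\qquad\lambda_k\to x^2,\qquad\alpha(1+\gamma_k)<\beta_k.$$
We build nested generations of closed intervals, together with a distribution
of mass. The intervals of generation $k$ will have disjoint interiors, a
common length $r_k$, and a common mass $\mu_k\leq r_k^\alpha$. Generation $0$
is a single interval contained in $O$, of length $r_0\in(0,1]$ and mass
$\mu_0=r_0^\alpha$. We take $T$ to the right of this interval.

Given generation $k-1$, pick $R_k\geq2^k$ so large that the conclusion of
Proposition~\ref{P3}(ii) holds at $R_k$ for $(\beta_k,\lambda_k,\gamma_k)$,
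and that $\ell_k=R_k^{-\beta_k}$ and $r_k=R_k^{-1-\gamma_k}$ satisfy
$2\ell_k/r_{k-1}\leq r_k^\alpha$. The latter is possible because
$\alpha(1+\gamma_k)<\beta_k$. In each interval of generation $k-1$, place
$\lfloor r_{k-1}/\ell_k\rfloor$ consecutive segments of length $\ell_k$. In
each segment, retain one interval provided by Proposition~\ref{P3}(ii). These
intervals form generation $k$, and they share the mass of their parent
equally. Thus
$$\mu_k\leq2\mu_{k-1}\ell_k/r_{k-1}\leq r_k^\alpha.$$

In the limit, we obtain a measure $\mu$ of mass $\mu_0$, carried by the
non-empty compact set $\mathcal K\subset O$ of points which belong to all
generations. By construction, $\Lambda\geq x$ on $\mathcal K$. If $x=\sqrt2$,
then $\Lambda=\sqrt2$ on $\mathcal K$. This settles (iii) in that case, and
also the lower bound in (i).

If $x<\sqrt2$, consider an interval $H$ of length $|H|\in[r_k,r_{k-1})$. It
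meets at most $|H|/\ell_k+2$ of the segments used at step $k$, so that
$$\mu(H)\leq\left(\frac{|H|}{\ell_k}+2\right)\mu_k
\leq2|H|\,r_{k-1}^{\alpha-1}+2r_k^\alpha\leq4|H|^\alpha.$$
Consequently, $\mu$ gives no mass to any set of dimension less than $\alpha$.
By~\eqref{small}, $\mu(\Lambda>x)=0$. The set $\{t\in O:\Lambda(t)=x\}$
therefore has full $\mu$-measure, and its dimension is at least $\alpha$.
\QED

\noindent{\bf Concluding remark.} Group the vertices of $\T$ according to
their most recent ancestor in $\Pi_1(t)$, a vertex counting as its own
ancestor. By~\cite{GM}, the resulting partitions of $\N$ evolve as a
Bolthausen-Sznitman coalescent, and $N_1^n(t)$ is the number of blocks which
meet $[n]$, jointly in $n$ and $t$. The statements above about the first
block therefore apply to this coalescent. In particular, the weak convergence
of its block counting process in~\cite{Mo,KM} holds almost surely and locally
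uniformly, at the rate given by Theorem~\ref{T3}(i).

\end{document}
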